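# Approximation Schemes for Scheduling Orders on Parallel Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Order Scheduling, jobs are partitioned into weighted orders, and an order is complete when its last job is. The goal is to minimize the sum of weighted order completion times on parallel machines. The problem contains both makespan minimization and total weighted completion time minimization. These two have approximation schemes, but the best ratio known for orders was 2 on identical machines and 10.874 on uniformly related machines with release dates. We give an EPTAS for identical machines and a PTAS for uniformly related machines. The numbers of machines, of orders and of jobs per order are all part of the input. Both results allow release dates, hold with and without preemption, and extend to a constant number of machine types and to orders that pass through the types in stages, as in MapReduce. We adapt the $N$-fold formulation that Jansen, Lassota and Maack developed for class constraints, using one brick per order. A reduction to subproblems with additive error then lets us handle logarithmically many global constraints in polynomial time.

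## 1 Introduction

A finished job is often useless until some other jobs are finished as well. A customer waits for the last item of a shipment, and a parallel computation waits for its last task. Order Scheduling models this by charging a completion time to each set of jobs that belong together.

Formally, there are $n$ jobs, partitioned into non-empty *orders*. Order $u$ has a weight $w_u\in\mathbb Z_{>0}$, and job $j$ has a release date $r_j\in\mathbb Z_{\ge0}$ before which it cannot be processed. There is a list of $m$ machines, each with a *type* in $[d]=\{1,\dots,d\}$ and a positive integer *speed*. Job $j$ has a *size* $p_{jk}\in\mathbb Z_{>0}\cup\{\infty\}$ for each type $k$ and takes time $p_{jk}/s$ on a machine of type $k$ and speed $s$. We assume that every type occurs and that every job has a finite size for some type. A machine processes one job at a time. If $C_u$ denotes the latest completion time of a job of $u$, the objective is to minimize $\sum_u w_uC_u$. For $d=1$ the machines are uniformly related, and they are identical if all speeds are equal as well.

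We consider two cases.

- *Preemptive case:* A job may be interrupted and resumed on any machine, but it never runs on two machines at once.
- *Non-preemptive case:* Each job runs without interruption on one machine.

In either case the instance may be *staged*. Then every job has a finite size for exactly one type, called its stage, and may start only after all jobs of its order with a smaller stage are complete. Two stages give the usual MapReduce model with separate map and reduce machines.

Let $|I|$ be the encoding length of the instance and $\mathrm{OPT}$ the optimal value. A *PTAS* finds a schedule of value at most $(1+\varepsilon)\mathrm{OPT}$ in polynomial time for every fixed $\varepsilon>0$. It is an *EPTAS* if the degree of the polynomial does not depend on $\varepsilon$. Throughout, $f$ stands for a computable function of $d$ and $\varepsilon$ that may change from one occurrence to the next. We write $w(U)=\sum_{u\in U}w_u$ and

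$$\rho=\min\{\sigma,\ \log_2(2m)\},$$

where $\sigma$ is the number of distinct speeds. All our algorithms are deterministic and run in time $2^{f\rho}|I|^{O(1)}$.

### Related Work and Our Results

With a single order, the objective is the makespan. Approximation schemes are known for identical and related machines [10, 11] and for few machine types [14]. With one job per order, it is the total weighted completion time. Here too there are schemes for identical and related machines, also with release dates [1, 3, 6, 24].

Much less is known for general orders. On identical machines without release dates the best ratio is 2 [17, 25]. Correa, Skutella and Verschae [5] gave a PTAS for identical machines when the number of orders, the number of jobs per order, or the number of machines is constant. The general case remained open. For unrelated machines they proved the ratios 13.5 without preemption and $4+\varepsilon$ with preemption. Lindermayr, Liu and Megow [18] recently obtained 7.249 for identical and 10.874 for related machines with release dates, and $2+\varepsilon$ for the preemptive case. Their algorithms also allow overlapping orders. That more general problem is as hard as single machine scheduling with precedence constraints, and has no PTAS under a variant of the Unique Games Conjecture [2, 18].

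If every machine is its own type and every job has one eligible machine, we obtain the concurrent open shop. It has a PTAS for a fixed number of machines [4], and otherwise it is NP-hard to approximate within $2-\varepsilon$ [21]. Constant ratios are known when each of these machines is replaced by a cluster [20], and for MapReduce scheduling [7, 19].

Our starting point is the work of Jansen, Lassota and Maack [13] on makespan minimization with class constraints, which builds on [12]. They cope with arbitrarily many different classes by giving each class its own brick in an $N$-fold program. The bricks interact only through a few constraints that compare their demand with the supply of machine configurations. We take over this design, with orders in place of classes, along with their division of time into layers. Their exact solver is too slow for our programs, because related machines lead to $\Theta(\log m)$ global constraints. However, a program with $R$ global constraints has an optimal vertex with at most $R$ fractional bricks, and under our objective these orders can be postponed. It suffices to guess a deadline for the $O(R)$ heaviest orders, which takes time $2^{O(R)}$ for fixed $d$ and $\varepsilon$.

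We also borrow the following ideas. Restarting the schedule at widely spaced times with a shifted offset is due to Sitters [23]. We give a variant in which each phase needs only an additive guarantee, and this is what makes postponing affordable. Guessing the most valuable items and dropping the fractional ones is familiar from multidimensional knapsack [8]. Requiring integral configurations only on fast machines is due to Jansen [11].

To our knowledge, the following results are new. Each holds with release dates, with and without preemption, and for any number of machines and orders.

- Order Scheduling on identical machines has an EPTAS. This settles the case left open in [5].
- Order Scheduling on uniformly related machines has a PTAS, which is an EPTAS if the number of distinct speeds is constant.
- Both statements extend to a constant number of machine types and to staged instances. This covers MapReduce scheduling and the cluster model of [20] with a constant number of clusters.

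The problem is strongly NP-hard already on identical machines, so no fully polynomial scheme exists unless P = NP. By [21], the bound on the number of types cannot be dropped either.

### Structure of the Document

Section 2 introduces the $N$-fold programs we use and solves them approximately. Section 3 reduces Order Scheduling to a problem with time windows in a bounded horizon. Section 4 solves that problem in both cases, and Section 5 lists open questions.

## 2 $N$-fold Programs with Modes

A *mode program* has a set $U$ of bricks, a vector $z$ of shared variables, and at most $R\ge1$ global constraints. The vector $z$ ranges over a polytope, and $D$ of its coordinates must be integral. Brick $u$ has a weight $w_u>0$, a non-negative matrix $A_u$, and at most $B$ *modes*. Each mode $\beta$ has a cost $c_{u\beta}\in[0,4]$ and a polytope $P_{u\beta}$ of non-negative vectors. One mode, called *rejection*, has cost 4 and polytope $\{0\}$. All polytopes are given by explicit inequalities.

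A solution consists of $z$ and, for each $u$, a mode $\beta(u)$ and a point $x_u\in P_{u\beta(u)}$, such that

$$\sum_{u\in U}A_ux_u\le Ez+e$$

for a given matrix $E$ and vector $e$. Its cost is $\sum_u w_uc_{u\beta(u)}$. Once $z$ is fixed, the global constraints are the only link between bricks, as in an $N$-fold program.

**Theorem 1** ([15, 16]). *A mixed integer linear program with $D$ integral variables and encoding length $L$ can be solved optimally in time $\varphi(D)L^{O(1)}$, for a computable function $\varphi$.*

**Lemma 2.** *Given $\gamma\in(0,1]$ and a feasible mode program of encoding length $L$, we can find a solution whose cost exceeds the optimum by at most $4\gamma\,w(U)$ in time $B^{R/\gamma}\varphi(D)L^{O(1)}$.*

*Proof.* Delete the modes with empty polytopes. Call $u$ *heavy* if $w_u>\gamma w(U)/R$. There are fewer than $R/\gamma$ heavy bricks, and we enumerate their modes.

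For each choice, form the following relaxation. Brick $u$ has variables $y_{u\beta}\ge0$ with $\sum_\beta y_{u\beta}=1$, and vectors $x_{u\beta}\in y_{u\beta}P_{u\beta}$. The last condition is linear: if $P_{u\beta}=\{x: Gx\le g\}$, it reads $Gx_{u\beta}\le y_{u\beta}\,g$. For a heavy brick, the $y$-variables are fixed to the chosen mode. These local constraints define a polytope $Q_u$. Substitute $x_u=\sum_\beta x_{u\beta}$ in the global constraints, keep all constraints on $z$, and minimize $\sum_{u,\beta}w_uc_{u\beta}y_{u\beta}$.

Solve each relaxation by Theorem 1 and keep the best solution found. Its value is at most the optimum of the mode program. Fix its vector $z$ and compute an optimal vertex of the remaining linear program.

At this vertex, at most $R$ bricks are not at a vertex of their own polytope $Q_u$. Otherwise, $R+1$ bricks each have a non-zero direction along which they can move both ways inside $Q_u$. The effects of these directions on the global constraints are $R+1$ vectors in a space of dimension at most $R$. Some non-trivial combination of the directions therefore leaves all global constraints unchanged. We can move both ways along it, which is impossible at a vertex.

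A vertex of $Q_u$ has integral $y$-variables. Indeed, a point of $Q_u$ is the convex combination, with the coefficients $y_{u\beta}>0$, of the points that use only mode $\beta$ with the vector $x_{u\beta}/y_{u\beta}$.

Hence at most $R$ bricks have fractional $y$-variables, and none of them is heavy. Reject these bricks. The global constraints still hold because $A_ux_u\ge0$, and the cost grows by at most $4R\cdot\gamma w(U)/R$. ∎

The points $x_u$ may still be fractional. In the non-preemptive case we round them by the method of Shmoys and Tardos. We recall its proof, since we also need a bound on the number of jobs per bin.

**Lemma 3** ([22]). *Let $x$ be a fractional assignment of jobs to bins, where job $j$ has length $t_{jb}\ge 0$ in bin $b$. In polynomial time we can find an integral assignment within the support of $x$ in which each bin $b$ receives at most $\lceil\sum_jx_{jb}\rceil$ jobs, of total length at most $\sum_jt_{jb}x_{jb}+\max\{t_{jb}:x_{jb}>0\}$.*

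*Proof.* Give bin $b$ exactly $\lceil\sum_jx_{jb}\rceil$ positions of capacity one. Fill them one after another with the fractions $x_{jb}$, in non-increasing order of length. This yields a fractional matching between jobs and positions that covers every job. Its support contains an integral matching that covers every job. The job matched to any position but the first is no longer than the average length in the preceding position, which is full. Summing over the positions gives the bound. ∎

## 3 Reduction to a Bounded Horizon

Assume that $1/\varepsilon$ is an integer, and set

$$q=8/\varepsilon,\qquad \delta=2^{-q},\qquad \gamma=\frac{\delta}{17d},\qquad h=1/\gamma,\qquad B=(h+1)^d+1 .$$

These numbers depend only on $d$ and $\varepsilon$.

**Preprocessing.** Round finite sizes up and speeds down to powers of $1+\varepsilon$. Stretching a schedule by the factor $(1+\varepsilon)^2$ makes room for the longer processing times and respects release dates and stages. So the optimum grows by at most this factor. Conversely, a schedule for the rounded instance gives one for the original instance that is no worse. The number of distinct speeds does not grow.

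From now on we work with the rounded instance. Let $\mathrm{OPT}$ be its optimum, and let $C_u^*$ be the completion times in a fixed optimal schedule.

**The Window Problem.** An instance consists of the machines and a set $U$ of orders, with all sizes divided by a common number $T$. Release dates and stages are ignored. Instead, each order has at most $B$ modes. One is rejection and costs 4. Every other mode has a cost in $[0,1]$ and gives each job $j$ of the order a *window* $[a_j,b_j]\subseteq[0,1]$.

A *selection* picks one mode per order, and its cost is the weighted sum of the mode costs. It is *feasible* if the jobs of the accepted orders can be scheduled inside their windows. A *window algorithm* returns

- a selection, not necessarily feasible, whose cost exceeds that of the cheapest feasible selection by at most $4\gamma\,w(U)$, and
- a schedule of the accepted orders that processes each job $j$ within $[a_j,\,b_j+12\gamma]$.

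**A Single Phase.** The next lemma schedules part of the orders within a given horizon and pays a penalty for the others.

**Lemma 4.** *Let $U$ be a set of orders and $T>0$. With one call to a window algorithm we can find a set $X\subseteq U$ and a schedule for $X$ of length at most $2T$ that respects release dates and stages, and whose order completion times $\hat C_u$ satisfy*

$$\sum_{u\in X}w_u\hat C_u+4T\,w(U\setminus X)\ \le \sum_{u\in U:\,C_u^*\le T}w_uC_u^*+4T\,w(\{u\in U:C_u^*>T\})+\delta T\,w(U).\tag{1}$$

*Proof.* Scale time so that $T=1$. We define the modes other than rejection as follows, omitting those with an empty window.

If the instance is not staged, there is one mode for each $b\in\{\gamma,2\gamma,\dots,1\}$. It has cost $b$ and gives job $j$ the window $[r_j,b]$.

If the instance is staged, there is one mode for each sequence $0=\theta_0\le\theta_1\le\dots\le\theta_d\le1$ of multiples of $\gamma$. It has cost $\theta_d$ and gives a job $j$ of stage $k$ the window $[\max\{r_j,\theta_{k-1}-\gamma\},\,\theta_k]$.

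The optimal schedule yields a feasible selection. Reject the orders with $C_u^*>1$. For each other order, let $b$ be $C_u^*$ rounded up to a multiple of $\gamma$. In a staged instance, let $\theta_k$ be the time by which all its jobs of stage at most $k$ are complete (zero if there are none), rounded up in the same way. The optimal schedule respects these windows. The cost of this selection is at most the first two terms on the right of (1) plus $\gamma w(U)$.

Run the window algorithm and let $X$ be the set of accepted orders. In a staged instance, delay everything on the machines of type $k$ by $13(k-1)\gamma$. Each job uses only one type, so no job runs in parallel with itself. For $k\ge2$, the jobs of an order with stage below $k$ now finish by

$$\theta_{k-1}+12\gamma+13(k-2)\gamma=\theta_{k-1}-\gamma+13(k-1)\gamma ,$$

and its jobs of stage $k$ start no earlier than this. So stages are respected.

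For both kinds of instance, $\hat C_u$ exceeds the cost of the mode of $u$ by at most $(13d-1)\gamma$. The schedule therefore has length at most 2. The total additive error is at most $(1+4+13d-1)\gamma\,w(U)\le\delta\,w(U)$. ∎

**Concatenating the Phases.** We now apply Lemma 4 with rapidly growing horizons, each time to the orders that are still unscheduled.

**Lemma 5.** *With $f\cdot|I|^{O(1)}$ calls to a window algorithm we can find a schedule of value at most $(1+\varepsilon)\mathrm{OPT}$.*

*Proof.* Let $\tau$ be the reciprocal of the largest speed. All sizes are at least 1, so $C_u^*\ge\tau$ for every $u$. Let $H$ be the largest release date plus the sum over all jobs of their shortest processing time. Any set of orders can be completed by time $H$ by running one job at a time, stage by stage.

For each offset $o\in\{0,\dots,q-1\}$ we build a schedule, and we return the best one. Let $T_i=\tau\,2^{o+(i-1)q}$ for $i\ge0$. Then $T_0<\tau$ and $T_{i-1}=\delta T_i$. Let $U_1$ be the set of all orders.

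In phase $i=1,2,\dots$ we apply Lemma 4 to $U_i$ and $T_i$, obtain a set $X_i$, and put $U_{i+1}=U_i\setminus X_i$. The first phase $i^*$ with $\delta T_{i^*}\ge H$ is the last one. In it we instead schedule all remaining orders by time $H$, which also satisfies (1). We have $i^*=O(1+\log(H/\tau))$, and all numbers involved have encoding length $f\cdot|I|^{O(1)}$. The final schedule runs phase $i$ with a delay of $\sum_{l=1}^{i-1}2T_l$ and is feasible.

Write $W_i=w(U_i)$ and $W^*(t)=w(\{u:C_u^*>t\})$. Then $W_{i^*+1}=0$, and the value of the schedule is

$$\mathrm{ALG}_o=\sum_uw_u\hat C_u+2\sum_{i=1}^{i^*}T_iW_{i+1}.$$

Consider (1) for phase $i$. The orders of $U_i$ with $C_u^*\le T_{i-1}$ contribute at most $T_{i-1}W_i$ to the first sum on the right, and the last term equals $T_{i-1}W_i$. Thus

$$\sum_{u\in X_i}w_u\hat C_u+4T_iW_{i+1}\le\sum_{u:\,T_{i-1}<C_u^*\le T_i}w_uC_u^*+4T_iW^*(T_i)+2T_{i-1}W_i .$$

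Sum over $i=1,\dots,i^*$ and subtract $2\sum_{i=1}^{i^*}T_iW_{i+1}$ from both sides. Since $W_1=W^*(T_0)$, we get

$$\mathrm{ALG}_o\le\mathrm{OPT}+4\sum_{i=0}^{i^*}T_iW^*(T_i).$$

Over all offsets, the numbers $T_i$ are distinct and of the form $\tau2^\nu$ with $\nu\in\mathbb Z$. Moreover,

$$\sum_{\nu\in\mathbb Z}\tau2^\nu\,W^*(\tau2^\nu)=\sum_uw_u\sum_{\nu:\,\tau2^\nu<C_u^*}\tau2^\nu\le2\,\mathrm{OPT}.$$

So one of the $q$ offsets has $\mathrm{ALG}_o\le(1+8/q)\mathrm{OPT}=(1+\varepsilon)\mathrm{OPT}$. ∎

## 4 PTAS for Order Scheduling

It remains to give a window algorithm for each case. Both follow the same plan. We write a mode program with one brick per order and at most $f\rho$ global constraints, solve it by Lemma 2, and turn the solution into a schedule. The brick of an order has the weight, the modes and the mode costs of that order.

A *group* $g$ is the set of all machines with a common type and a common speed. It has $m_g$ machines of speed $s_g$, and job $j$ takes time $t_{jg}$ on them. For $\ell\in\{0,\dots,h-1\}$, *layer* $\ell$ is the interval $[\ell\gamma,(\ell+1)\gamma)$. We begin with the preemptive case, which needs no shared variables.

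### 4.1 Preemptive Case

**Preprocessing.** Discard every machine whose speed is less than $\gamma/m$ times the largest speed of its type. At most $d\cdot\min\{\sigma,\,1+\log_{1+\varepsilon}(m/\gamma)\}\le f\rho$ groups remain.

**Setting up the $N$-fold.** The brick of order $u$ has a variable $x_{jg\ell}\ge0$ for each of its jobs $j$, each remaining group $g$ with $t_{jg}<\infty$, and each layer $\ell$. It is the fraction of $j$ that group $g$ processes in layer $\ell$. The polytope of a mode other than rejection requires $x_{jg\ell}=0$ whenever layer $\ell$ is disjoint from $[a_j,b_j]$, and

$$\sum_{g,\ell}x_{jg\ell}=1\quad\forall j,\qquad\qquad\sum_gt_{jg}x_{jg\ell}\le\gamma\quad\forall j,\ell.\tag{2}$$

The global constraints are

$$\sum_jt_{jg}x_{jg\ell}\le m_g(\gamma+\gamma^2)\qquad\forall g,\ell.\tag{3}$$

**Lemma 6.** *Every feasible selection extends to a solution of this program.*

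*Proof.* Take a schedule that respects the windows and read off the fractions. Credit every fraction processed on a discarded machine to the fastest group of the same type, whose speed we call $s$. This does not increase the time a job uses in a layer, so (2) holds. Within one layer, the discarded machines of one type process a total size of at most $m\cdot(\gamma s/m)\cdot\gamma=\gamma^2s$. This takes time at most $\gamma^2$ at speed $s$, so (3) holds. ∎

**Solving the $N$-fold.** We have $R\le f\rho$ and $D=0$. By Lemmas 2 and 6, in time $2^{f\rho}|I|^{O(1)}$ we find a solution whose selection meets the cost bound of a window algorithm.

**Constructing the Schedule.** Fix a layer $\ell$ and spread each fraction $x_{jg\ell}$ evenly over the machines of $g$. By (2) and (3), every job and every machine then needs time at most $\gamma+\gamma^2$.

Gonzalez and Sahni [9] proved the following. If the time that each job must spend on each machine is prescribed, one can find in polynomial time a preemptive schedule whose length is the largest total time of a job or a machine.

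Start the resulting schedule of layer $\ell$ at time $\gamma+\ell(\gamma+\gamma^2)$. The schedules of different layers do not overlap, and that of layer $\ell$ lies within $[(\ell+1)\gamma,(\ell+3)\gamma]$. If job $j$ uses layer $\ell$, then $a_j<(\ell+1)\gamma$ and $\ell\gamma\le b_j$. Hence $j$ is processed within $[a_j,b_j+3\gamma]$.

**Total running time and error.** We have obtained a window algorithm. The rounding in Section 3 and Lemma 5 together lose a factor of $(1+\varepsilon)^3$. Rescaling $\varepsilon$ gives the first result.

**Theorem 7.** *Preemptive Order Scheduling with release dates and $d$ machine types, staged or not, has a $(1+\varepsilon)$-approximation with running time $2^{f(d,\varepsilon)\min\{\sigma,\log_2(2m)\}}\,|I|^{O(1)}$.*

### 4.2 Non-Preemptive Case

Here we cannot simply hand the work of slow machines to the fastest one. That machine may be occupied by a single long job throughout the windows in question. We therefore choose a separate *host* for each type and layer.

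**Preprocessing.** Let $\mu=\gamma^2$. Job $j$ is *small* on group $g$ if $t_{jg}\le\mu$, and *large* otherwise. Every finite processing time is a power of $1+\varepsilon$ divided by $T$. Let $\mathcal P$ be the set of numbers of this form in $(\mu,1]$. Then $|\mathcal P|\le1+\log_{1+\varepsilon}(1/\mu)$.

**Well-Structured Schedule.** A *configuration* $K$ specifies a set of *open* layers. For each open layer $\ell$ it has

- one *container*, of length $v_\ell(K)\in\{0,\mu,2\mu,\dots,2\gamma\}$, and
- $n_{\ell p}(K)\ge0$ *slots* of length $p$, for each $p\in\mathcal P$.

For the other layers we set $n_{\ell p}(K)=0$. Containers and slots are called *items*. We require that the items have total length at most 1. We also require that they can be run one after another on a single machine so that each item of layer $\ell$ starts in $[\ell\gamma,(\ell+3)\gamma]$. We fix one such arrangement for each $K$.

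A configuration has at most $h+1/\mu$ items, so the second requirement can be tested by trying all sequences. The set $\mathcal K$ of configurations has size at most $f$ and can be computed in time $f\cdot|I|^{O(1)}$. It includes the configuration without open layers.

**Lemma 8.** *For every non-preemptive schedule of one machine within $[0,1]$, there is a configuration $K$ with the following properties. Layer $\ell$ is open if and only if some job starts in it. Exactly $n_{\ell p}(K)$ large jobs of length $p$ start in layer $\ell$. The small jobs starting in an open layer $\ell$ have total length at most $v_\ell(K)+\mu$.*

*Proof.* The jobs that start in layer $\ell$ are consecutive on the machine, and all but the last one finish within the layer. So the small ones among them have total length at most $\gamma+\mu\le2\gamma$. Round this length down to a multiple of $\mu$ to obtain $v_\ell(K)$, and create a slot for each large job.

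Start the container when the first job of the layer started, and let the slots follow without gaps in their original order. These items end no later than the last job of the layer did, so items of different layers do not overlap. Each slot starts at most $v_\ell(K)\le2\gamma$ later than its job, and hence within $[\ell\gamma,(\ell+3)\gamma]$. The total length has not increased. ∎

**Setting up the $N$-fold.** For each type $k$ and layer $\ell$ we guess a value $s(k,\ell)$, which is either 0 or the speed of a machine of type $k$. It is meant to be the largest speed of a type-$k$ machine on which a job starts in layer $\ell$, and 0 if there is no such machine. There are at most $(\sigma+1)^{dh}\le2^{f\rho}$ guesses, as $\sigma\le m$. If $s(k,\ell)>0$, the group of type $k$ with this speed is the *host group* $g(k,\ell)$.

Let $\eta=\varepsilon\mu/(4|\mathcal K|)$. For a group $g$ of type $k$ we use the following terms.

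- The pair $(g,\ell)$ is *usable* if $\mu\,s(k,\ell)/m\le s_g\le s(k,\ell)$.
- The group is *relevant* if it belongs to a usable pair.
- A relevant group is *fast* if $\eta\,s(k,\ell)<s_g\le s(k,\ell)$ for some $\ell$.

Every host group is relevant and fast.

The shared variables are $z_{gK}\ge0$ for relevant groups $g$ and $K\in\mathcal K$. They count the machines of $g$ with configuration $K$, and they must be integral if $g$ is fast. They satisfy

$$\sum_{K\in\mathcal K}z_{gK}=m_g\qquad\text{for all relevant }g,\tag{4}$$

$$\sum_{K\text{ open at }\ell}z_{g(k,\ell),K}\ge1\qquad\text{for all }k,\ell\text{ with }s(k,\ell)>0.\tag{5}$$

The brick of order $u$ has a variable $x_{jg\ell}\ge0$ for each of its jobs $j$ and each usable pair $(g,\ell)$ with $t_{jg}\le1$. It indicates that $j$ starts on group $g$ in layer $\ell$. The polytope of a mode other than rejection requires $\sum_{g,\ell}x_{jg\ell}=1$ for each job $j$, and $x_{jg\ell}=0$ unless

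$$a_j<(\ell+1)\gamma\quad\text{and}\quad\ell\gamma+t_{jg}\le b_j.\tag{6}$$

For each usable pair $(g,\ell)$, the global constraints are

$$\sum_{j:\,t_{jg}=p}x_{jg\ell}\le\sum_{K\in\mathcal K}n_{\ell p}(K)\,z_{gK}\qquad\forall p\in\mathcal P,\tag{7}$$

$$\sum_{j:\,t_{jg}\le\mu}t_{jg}\,x_{jg\ell}\le\sum_{K\text{ open at }\ell}\bigl(v_\ell(K)+2\mu\bigr)z_{gK}.\tag{8}$$

Constraint (7) provides slots for the large jobs, and (8) provides container space for the small ones. Constraint (5) ensures that each host group has a container in its layer.

**Lemma 9.** *For every feasible selection there is a guess under which the selection extends to a solution of this program.*

*Proof.* Take a schedule that respects the windows and give each $s(k,\ell)$ its intended value. Apply Lemma 8 to every machine of a relevant group, and let $z$ count the resulting configurations. Then (4) and (5) hold.

Suppose that job $j$ starts in layer $\ell$ on a group $g$ of type $k$, so that $s_g\le s(k,\ell)$. If $(g,\ell)$ is usable, set $x_{jg\ell}=1$. Condition (6) holds because $j$ runs inside its window. By Lemma 8, these jobs satisfy (7) and (8), and they leave a slack of at least $\mu$ in (8) for each machine open at $\ell$.

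If $(g,\ell)$ is not usable, then $s_g<\mu\,s(k,\ell)/m$, and we set $x_{j,g(k,\ell),\ell}=1$. The job only gets shorter, so (6) holds. For fixed $k$ and $\ell$, all these jobs come from at most $m$ machines, each of which is busy for time at most 1. Their total size is therefore at most $\mu\,s(k,\ell)$. On the host group they are small and take total time at most $\mu$. By (5), they fit into the slack in (8). ∎

**Solving the $N$-fold.** Speeds are powers of $1+\varepsilon$. The number of usable pairs is thus at most $dh\cdot\min\{\sigma,\,1+\log_{1+\varepsilon}(m/\mu)\}$, which gives $R\le f\rho$. The number of fast groups is at most $dh(1+\log_{1+\varepsilon}(1/\eta))$, which gives $D\le f$.

The program is feasible for every guess: reject all orders and give every machine of a relevant group an empty container in every layer. We apply Lemma 2 to each guess and keep the cheapest solution. This takes time $2^{f\rho}|I|^{O(1)}$. By Lemma 9, the selection meets the cost bound of a window algorithm.

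**Constructing the Schedule.** The construction works for any guess and any solution of its program. It has four steps.

*Step 1: Machines.* For each relevant group $g$ and each $K$, give configuration $K$ to $\lfloor z_{gK}\rfloor$ machines of $g$. This is possible by (4). If $z_{gK}$ is fractional, also add one *virtual* machine with configuration $K$ to $g$. Now $\lceil z_{gK}\rceil$ machines of $g$ have configuration $K$. A group has at most $|\mathcal K|$ virtual machines, and a fast group has none.

*Step 2: Jobs.* For each usable pair $(g,\ell)$, create one bin for each $p\in\mathcal P$ and one bin for the small jobs. The values $x_{jg\ell}$ assign the jobs of the accepted orders fractionally to these bins, with lengths $t_{jg}$. Round this assignment by Lemma 3. Every job is then assigned to a pair $(g,\ell)$ that satisfies (6).

By (7), the bin of length $p$ receives at most $\sum_Kn_{\ell p}(K)\lceil z_{gK}\rceil$ jobs. So each of them gets its own slot of layer $\ell$ in group $g$.

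By (8), the small jobs of $(g,\ell)$ have total length at most $\mu+\sum(v_\ell+2\mu)$, where the sum runs over the layer-$\ell$ containers in $g$. If there is such a job, the right side of (8) is positive, so there is at least one container. Fill the containers one at a time, and move on as soon as the load of the current one exceeds $v_\ell+3\mu$. All jobs are placed, since otherwise their total length would exceed $\sum(v_\ell+3\mu)$.

Every container now has load at most $v_\ell+4\mu$. Every machine, real or virtual, has load at most $1+4\mu h\le2$.

*Step 3: Removing the virtual machines.* Fix $k$ and $\ell$, and consider the jobs in layer-$\ell$ items of virtual machines of type $k$. If such a job lies in group $g$, then $(g,\ell)$ is usable and $g$ is not fast. Hence $s_g\le\eta\,s(k,\ell)$. The groups of type $k$ have distinct speeds that are powers of $1+\varepsilon$, so these jobs have total size at most

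$$2|\mathcal K|\cdot\eta\,s(k,\ell)\sum_{i\ge0}(1+\varepsilon)^{-i}\le\frac{4|\mathcal K|\,\eta}{\varepsilon}\,s(k,\ell)=\mu\,s(k,\ell).$$

If there are any such jobs, then $s(k,\ell)>0$. By (5) and the integrality of $z$ on fast groups, some real machine of the host group is open at $\ell$. Move all these jobs into its layer-$\ell$ container, where they take total time at most $\mu$.

After doing this for all $k$ and $\ell$, the virtual machines are empty and every container has load at most $v_\ell+5\mu$.

*Step 4: Starting times.* On each real machine, take the fixed arrangement of its configuration. Lengthen every container by $5\mu$ and push the later items back accordingly. This delays each item by at most $5\mu h=5\gamma$. Then delay all items by a further $\gamma$, and run the jobs inside their items.

An item of layer $\ell$ now starts in $[(\ell+1)\gamma,(\ell+9)\gamma]$. By (6), no job $j$ starts before $a_j$. A job in a slot finishes by $(\ell+9)\gamma+t_{jg}\le b_j+9\gamma$. A container has length at most $2\gamma+5\mu\le3\gamma$, so a job in a container finishes by $(\ell+12)\gamma\le b_j+12\gamma$.

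**Total running time and error.** The four steps take time $f\cdot|I|^{O(1)}$, so we have a window algorithm with running time $2^{f\rho}|I|^{O(1)}$. As in the preemptive case, Section 3 turns it into a $(1+\varepsilon)^3$-approximation, and we rescale $\varepsilon$.

**Theorem 10.** *Non-preemptive Order Scheduling with release dates and $d$ machine types, staged or not, has a $(1+\varepsilon)$-approximation with running time $2^{f(d,\varepsilon)\min\{\sigma,\log_2(2m)\}}\,|I|^{O(1)}$.*

For fixed $d$ and $\varepsilon$, the bound in Theorems 7 and 10 is at most $(2m)^{f}|I|^{O(1)}$, which is polynomial. For constant $\sigma$ it has the form $f\cdot|I|^{O(1)}$. In three-field notation we obtain the following.

**Corollary 11.** *The problem $P\,|\,r_j\,|\sum w_uC_u$ has an EPTAS, and $Q\,|\,r_j\,|\sum w_uC_u$ has a PTAS. The same holds with preemption.*

## 5 Open Questions

We do not know whether Order Scheduling has an EPTAS on related machines with arbitrarily many speeds. It does when all orders are single jobs [6]. Our exponent depends on $\varepsilon$ in two places: the guess of the hosts, and the enumeration of logarithmically many heavy orders in Lemma 2.

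The dependence on $\varepsilon$ is also far from practical, since already the number of layers is exponential in $1/\varepsilon$. A simple algorithm with a ratio below 2 on identical machines would be of interest.

Finally, our treatment of stages uses that each stage has its own machines. It remains open whether the schemes extend to orders that return to the same machines over several rounds, as in [7].

## References

[1] F. Afrati et al. Approximation schemes for minimizing average weighted completion time with release dates. FOCS 1999.

[2] N. Bansal, S. Khot. Optimal long code test with one free bit. FOCS 2009.

[3] C. Chekuri, S. Khanna. A PTAS for minimizing weighted completion time on uniformly related machines. ICALP 2001.

[4] T. C. E. Cheng, Q. Nong, C. T. Ng. Polynomial-time approximation scheme for concurrent open shop scheduling with a fixed number of machines to minimize the total weighted completion time. Naval Res. Logist. 58, 2011.

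[5] J. R. Correa, M. Skutella, J. Verschae. The power of preemption on unrelated machines and applications to scheduling orders. Math. Oper. Res. 37(2), 2012.

[6] L. Epstein, A. Levin. Minimum total weighted completion time: Faster approximation schemes. arXiv:1404.1059.

[7] D. Fotakis, I. Milis, O. Papadigenopoulos, V. Vassalos, G. Zois. Scheduling MapReduce jobs under multi-round precedences. arXiv:1602.05263.

[8] A. M. Frieze, M. R. B. Clarke. Approximation algorithms for the m-dimensional 0–1 knapsack problem: Worst-case and probabilistic analyses. European J. Oper. Res. 15, 1984.

[9] T. Gonzalez, S. Sahni. Open shop scheduling to minimize finish time. J. ACM 23, 1976.

[10] D. S. Hochbaum, D. B. Shmoys. A polynomial approximation scheme for scheduling on uniform processors: Using the dual approximation approach. SIAM J. Comput. 17, 1988.

[11] K. Jansen. An EPTAS for scheduling jobs on uniform processors: Using an MILP relaxation with a constant number of integral variables. SIAM J. Discrete Math. 24, 2010.

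[12] K. Jansen, K.-M. Klein, M. Maack, M. Rau. Empowering the configuration-IP: New PTAS results for scheduling with setup times. arXiv:1801.06460.

[13] K. Jansen, A. Lassota, M. Maack. Approximation algorithms for scheduling with class constraints. arXiv:1909.11970.

[14] K. Jansen, M. Maack. An EPTAS for scheduling on unrelated machines of few different types. Algorithmica 81, 2019.

[15] R. Kannan. Minkowski's convex body theorem and integer programming. Math. Oper. Res. 12, 1987.

[16] H. W. Lenstra, Jr. Integer programming with a fixed number of variables. Math. Oper. Res. 8, 1983.

[17] J. Y.-T. Leung, H. Li, M. Pinedo. Approximation algorithms for minimizing total weighted completion time of orders on identical machines in parallel. Naval Res. Logist. 53, 2006.

[18] A. Lindermayr, Z. Liu, N. Megow. Polytope scheduling with groups: Unified models and optimal guarantees. arXiv:2501.17682.

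[19] B. Moseley, A. Dasgupta, R. Kumar, T. Sarlós. On scheduling in map-reduce and flow-shops. SPAA 2011.

[20] R. Murray, S. Khuller, M. Chao. Scheduling distributed clusters of parallel machines: Primal-dual and LP-based approximation algorithms. arXiv:1610.09058.

[21] S. Sachdeva, R. Saket. Optimal inapproximability for scheduling problems via structural hardness for hypergraph vertex cover. CCC 2013.

[22] D. B. Shmoys, É. Tardos. An approximation algorithm for the generalized assignment problem. Math. Program. 62, 1993.

[23] R. Sitters. Polynomial time approximation schemes for the traveling repairman and other minimum latency problems. arXiv:1307.4289.

[24] M. Skutella, G. J. Woeginger. A PTAS for minimizing the total weighted completion time on identical parallel machines. Math. Oper. Res. 25, 2000.

[25] J. Yang, M. E. Posner. Scheduling parallel machines for the customer order problem. J. Sched. 8, 2005.
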